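\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Rates and Dimension Dependence of the\\ Higher Order Langevin Monte Carlo Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bias of the higher order Langevin Monte Carlo algorithm of Sabanis and Zhang is studied as a function of the step size $\gamma$ and the dimension $d$. For potentials with a superlinear gradient, the tamed algorithm is shown to converge at the optimal rate $3/2$, both in Wasserstein distance and in total variation. The constant is polynomial in $d$ and in the Poincar\'e constant, and neither convexity nor H\"older continuity of the third derivative is required. For potentials with Lipschitz derivatives and a log-Sobolev inequality, the Wasserstein bias is shown to be
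\[
O\big(\min\{d\gamma^2,\ d^{1/2}\gamma^{3/2}\}+d^{3/2}\gamma^3\big)
\]
when $\gamma\sqrt d\log(2d)$ is small. Strongly convex examples match this bound at every such step size, up to a power of $\log d$. Consequently $\widetilde O(\sqrt{d/\varepsilon})$ iterations suffice for precision $\varepsilon$, in place of $\widetilde O(d^{4/3}\varepsilon^{-2/3})$.
\end{abstract}

\section{Introduction}

Many computations in statistics and machine learning require samples from a distribution $\pi$ on $\R^d$, with $d$ large, whose density $\hat\pi$ is proportional to $e^{-U}$. Unadjusted Langevin algorithms produce approximate samples by discretizing the SDE
\begin{equation}\label{sde}
dZ_t=-\nabla U(Z_t)\,dt+\sqrt2\,dw_t,
\end{equation}
where $w$ is a $d$-dimensional Brownian motion. This diffusion preserves $\pi$, but its discretizations in general do not. Their cost is governed by the way in which the resulting bias depends on the step size and on the dimension.

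This article concerns the higher order Langevin algorithm (HOLA) of Sabanis and Zhang \cite{SZ}. It is based on the order 1.5 It\^o--Taylor scheme \cite{KP} and on the taming approach of \cite{tula}. For $U\in C^3(\R^d)$ and $\gamma\in(0,1)$, it reads
\begin{equation}\label{hola}
\overline X_{n+1}=\overline X_n+\gamma\mu_\gamma(\overline X_n)+\sqrt{2\gamma}\,\sigma_\gamma(\overline X_n)\xi_{n+1}.
\end{equation}
Here the $\xi_n$ are independent standard Gaussian vectors,
\[
\mu_\gamma=-\nabla U_\gamma+\frac\gamma2\big((\nabla^2U\nabla U)_\gamma-(\Delta\nabla U)_\gamma\big),\qquad
\sigma_\gamma^2=I-\gamma\nabla^2U_\gamma+\frac{\gamma^2}3(\nabla^2U_\gamma)^2,
\]
and the tamed coefficients at the point $x$ are
\begin{align*}
\nabla U_\gamma&=\frac{\nabla U}{(1+\gamma^{3/2}|\nabla U|^{3/2})^{2/3}},&
\nabla^2U_\gamma&=\frac{\nabla^2U}{1+\gamma|\nabla^2U|_\op},\\
(\nabla^2U\nabla U)_\gamma&=\frac{\nabla^2U\nabla U}{1+\gamma|x||\nabla^2U|_\op|\nabla U|},&
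(\Delta\nabla U)_\gamma&=\frac{\Delta\nabla U}{1+\gamma^{1/2}|x||\Delta\nabla U|}.
\end{align*}
The Markov kernel of \eqref{hola} is denoted by $R_\gamma$. When $\nabla U$ is Lipschitz, the four denominators are replaced by $1$, and the kernel is denoted by $\tilde R_\gamma$.

For a locally $\beta$-H\"older third derivative, it is proved in \cite{SZ} that \eqref{hola} has rate $1$ in total variation and, if $U$ is strongly convex, rate $1+\beta/2$ in Wasserstein distance. The constants are exponential in $d$. In the strongly convex Lipschitz case, the bound on the Wasserstein bias is $O(d^2\gamma^{3/2})$. It is shown here that the true rate of the tamed algorithm is $3/2$ in both distances, with a polynomial constant. In the Lipschitz case, the worst-case bias is determined jointly in $d$ and $\gamma$, up to logarithms. It has three regimes, which change at $\gamma=d^{-1}$ and $\gamma=d^{-2/3}$.

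Section \ref{sec:main} contains the assumptions and results, and Section \ref{sec:related} compares them with the literature. Theorem \ref{thm:tamed} is proved in Section \ref{sec:local}, and Theorems \ref{thm:lip} and \ref{thm:lower} in Section \ref{sec:lip}. Three auxiliary proofs are deferred to the appendices.

The following notation is used. For vectors, matrices and tensors, $|\cdot|$ is the Euclidean (Frobenius) norm. A dot or a colon denotes the corresponding inner product, and $|\cdot|_\op$ is the operator norm. The norm and inner product of $L^2(\pi)$ are $\|\cdot\|$ and $\ip\cdot\cdot$, and $\|f\|_{H^k}=\sum_{j\le k}\|\nabla^jf\|$. Spaces $L^p$, densities and adjoints refer to $\pi$ unless stated otherwise. For a random variable, $\|Y\|_p=(\E|Y|^p)^{1/p}$. The Wasserstein distance of order $2$ is $W_2$, and
\[
\|\nu-\pi\|_{TV}=\sup_{|f|\le1}|\nu(f)-\pi(f)|\le\chi(\nu|\pi):=\|d\nu/d\pi-1\|.
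\]
Set
\[
b=-\nabla U,\qquad B=\nabla b,\qquad \dv_\pi v=\dv v+b\cdot v .
\]
The semigroup of \eqref{sde} is $(P_t)$ and its generator is $\A=\dv_\pi\nabla$. Both act componentwise on vectors and tensors. The operator $\A$ is self-adjoint with core $C_c^\infty$, and the following standard relations hold (see \cite{BGL}), the second one for $Z_0\sim\pi$:
\begin{gather}
\|\nabla P_tf\|\le\min\{\|\nabla f\|,t^{-1/2}\|f\|\},\qquad
\E|f(Z_t)-f(Z_0)|^2=2\ip f{f-P_tf}\le2t\|\nabla f\|^2,\label{spectral}\\
\|\dv_\pi v\|^2=\pi\Big(\sum_{i,j}\partial_iv_j\,\partial_jv_i\Big)+\pi(v\cdot\nabla^2U\,v).\label{bochner}
\end{gather}
Inequalities between Sobolev norms are proved for smooth compactly supported functions and extended by density.

\section{Main results}\label{sec:main}

Let $U\in C^3(\R^d)$. In the superlinear case, the following conditions are imposed for some $N\ge\max\{2,d\}$ and $q\ge1$.
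\begin{enumerate}[label=\textbf{H\arabic*}]
\item\label{h1} If $|x|\ge N$, then $|\nabla U(x)|\ge1$ and $x\cdot\nabla U(x)\ge|x||\nabla U(x)|/N$.
\item\label{h2} $|\nabla^jU(x)|\le N(1+|x|)^q$ for $j=1,2,3$ and all $x$.
\item\label{h3} $\|f-\pi(f)\|^2\le N\|\nabla f\|^2$ for all $f\in H^1$.
\end{enumerate}

\begin{remark}
\ref{h1} is the first assumption of \cite{SZ} with its constants named, and \ref{h2} follows from the local H\"older assumption made there. After enlarging $N$, \ref{h3} follows from \ref{h1} by \cite{BBCG}. For an $m$-strongly convex potential, it holds as soon as $N\ge1/m$. Thus every potential in Theorems 1 and 2 of \cite{SZ} is covered.
\end{remark}

\begin{theorem}\label{thm:tamed}
Assume \ref{h1}--\ref{h3}. There is $k$, depending only on $q$, such that for all $\gamma\in(0,1)$, $x\in\R^d$ and $n\gamma\ge N^k(|x|+\log(2/\gamma))$,
\[
W_2(\delta_xR_\gamma^n,\pi)+\|\delta_xR_\gamma^n-\pi\|_{TV}\le N^k\gamma^{3/2}.
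\]
The invariant measure $\pi_\gamma$ of $R_\gamma$ satisfies the same bound. For $U(x)=|x|^2/2$ and fixed $d$, both distances between $\pi_\gamma$ and $\pi$ are of exact order $\gamma^{3/2}$ as $\gamma\to0$.
\end{theorem}

In the Lipschitz case the conditions are as follows, for some $m\in(0,1]$ and $L\ge1$.
\begin{enumerate}[label=\textbf{H\arabic*}]
\setcounter{enumi}{3}
\item\label{h4} $\operatorname{Ent}_\pi(f^2)\le(2/m)\|\nabla f\|^2$ for all $f\in H^1$.
\item\label{h5} $|\nabla^2U(x)|_\op\le L$ and $|\nabla^2U(x)-\nabla^2U(y)|_\op\le L|x-y|$ for all $x,y$.
\item\label{h6} $U\in C^4$, and $|\nabla^2\partial_iU(x)-\nabla^2\partial_iU(y)|_\op\le L|x-y|$ for all $i,x,y$.
\end{enumerate}
These are the hypotheses of \cite[Theorem 3]{SZ}, with strong convexity weakened to a log-Sobolev inequality. Let $\bar x$ be the mean of $\pi$, and define
\[
\Theta(d,\gamma)=\min\{d\gamma^2,d^{1/2}\gamma^{3/2}\}+d^{3/2}\gamma^3\asymp
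\begin{cases}
d\gamma^2,&\gamma\le d^{-1},\\
d^{1/2}\gamma^{3/2},&d^{-1}\le\gamma\le d^{-2/3},\\
d^{3/2}\gamma^3,&\gamma\ge d^{-2/3}.
\end{cases}
\]

\begin{theorem}\label{thm:lip}
There are $c,C>0$, depending only on $m$ and $L$, with the following property. Let $\gamma\le c/(\sqrt d\log(2d))$. Assume \ref{h4}, \ref{h5} and, if $\gamma>d^{-2/3}$, also \ref{h6}. Then, for all $x\in\R^d$ and $n\gamma\ge C\log((1+|x-\bar x|)/\gamma)$,
\[
W_2(\delta_x\tilde R_\gamma^n,\pi)\le C\,\Theta(d,\gamma)\le 2Cd\gamma^2,\qquad
\chi(\delta_x\tilde R_\gamma^n|\pi)\le C\min\{d\gamma^{3/2},d^{1/2}\gamma\}.
\]
The kernel $\tilde R_\gamma$ has a unique invariant measure $\tilde\pi_\gamma$, which satisfies the same bounds.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every $d\ge1$ and every $\gamma\le c/(\sqrt d\log(2d))$, some smooth $\frac12$-strongly convex potential satisfies \ref{h4}--\ref{h6} with $m=1/2$ and $L=2$, and has
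\[
W_2(\tilde\pi_\gamma,\pi)\ge\frac{c\,\Theta(d,\gamma)}{\log^{5/2}(2d)}.
\]
\end{theorem}

Taking the largest admissible $\gamma$ with $C\Theta(d,\gamma)\le\varepsilon$ in Theorem \ref{thm:lip} gives the following.

\begin{corollary}\label{cor}
Assume \ref{h4}--\ref{h6} and let $\varepsilon\in(0,1)$. For a suitable step size, $W_2(\delta_x\tilde R^n_\gamma,\pi)\le\varepsilon$ holds with
\[
n=\widetilde O\big(\min\{d^{1/2}\varepsilon^{-1/2},\,d^{1/3}\varepsilon^{-2/3}\}+d^{1/2}\varepsilon^{-1/3}\big),
\]
and in particular with $n=\widetilde O(\sqrt{d/\varepsilon})$. Here $\widetilde O$ hides the dependence on $m$ and $L$, and logarithms of $d$, $1/\varepsilon$ and $1+|x-\bar x|$.
\end{corollary}

\section{Related work and discussion}\label{sec:related}

\noindent{\bf Rate of convergence.}
Neufeld and Zhang \cite{NZ} consider a differently tamed version of \eqref{hola} under convexity at infinity. They obtain the rates $1+\beta/2$ in $W_1$ and $1/2+\beta/4$ in $W_2$, with constants exponential in $d$. Theorem \ref{thm:tamed} applies to the original algorithm. It shows that $\beta$ plays no role and that total variation is no slower than $W_2$. Its constant is exponential in $d$ only if a constant in the hypotheses is. For Runge--Kutta schemes of strong order $3/2$, Ye \cite{Ye} proves a $W_1$ bound of order $\gamma^2\log(1/\gamma)$. Theorem \ref{thm:lip} gives order $2$ in $W_2$ for the Taylor scheme, with no logarithm and with three derivatives of $U$.

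\medskip\noindent{\bf Dimension dependence and computational complexity.}
The table lists $W_2$ bounds for discretizations of \eqref{sde}. Here SC stands for strong convexity and LSI for a log-Sobolev inequality.
\begin{center}\small
\begin{tabular}{llll}
\hline
Scheme&Setting&Bias&Iterations ($\widetilde O$)\\ \hline
HOLA \cite{SZ}&SC, four derivatives&$d^2\gamma^{3/2}$&$d^{4/3}\varepsilon^{-2/3}$\\
Runge--Kutta \cite{LWME}&SC, four derivatives&$d^{3/2}\gamma^{3/2}$&$d\,\varepsilon^{-2/3}$\\
Runge--Kutta \cite{YW}&LSI, dissipative, four derivatives&$d^{3/2}\gamma^{3/2}$&$d\,\varepsilon^{-2/3}$\\
Euler \cite{PW}&SC, two derivatives&$d^{1/2}\gamma$&$d^{1/2}\varepsilon^{-1}$\\
Heun \cite{CCLZ}&SC, two derivatives&$d^{1/2}\gamma^{3/2}$&$d^{1/3}\varepsilon^{-2/3}$\\
HOLA, Theorem \ref{thm:lip}&LSI, three or four derivatives&$\Theta(d,\gamma)$&Corollary \ref{cor}\\ \hline
\end{tabular}
\end{center}
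The closest result is the bound of Chen, Chewi, Lu and Zhang \cite{CCLZ} for Heun's method. The quantity $\Theta$ is of smaller order for $\gamma\ll d^{-1}$, and of the same order in the middle regime. Well beyond $\gamma=d^{-2/3}$, Theorem \ref{thm:lower} shows that HOLA is less accurate than Heun's method in the worst case. The cause is the term $\gamma^2\Delta\nabla U/2$, which can have length of order $\gamma^2d$ and then acts as additional noise. Samplers not based on \eqref{sde} can be faster than all of these; see the underdamped scheme in \cite{CCLZ}.

\medskip\noindent{\bf Method of proof.}
The numerical kernel is treated as a perturbation of $P_\gamma$ on $L^2(\pi)$, so no contraction property of the scheme is needed. For $L^2$ perturbations of reversible chains in general, see \cite{NR}. Expressing the bias through a Poisson equation is classical \cite{TT,MST}. Cancellations at stationarity are used to improve the dimension dependence in \cite{PW,CCLZ}, and \cite{CCLZ} also uses weighted divergence estimates in a negative Sobolev norm and oscillating counterexamples. Hypercontractivity appears in the analysis of the Euler scheme in \cite{VW}. The step specific to HOLA is Lemma \ref{lem:shift}. It controls the term $\gamma^2\Delta\nabla U/2$ even when this shift makes the transition laws of the scheme and of the diffusion almost mutually singular.

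\medskip\noindent{\bf Limitations.}
The exponent $k$ in Theorem \ref{thm:tamed} is not optimized, and the dependence on $m$ and $L$ in Theorem \ref{thm:lip} is not tracked. Both theorems are stated after a burn-in, and Theorem \ref{thm:tamed} uses unweighted total variation. A logarithmic gap remains between Theorems \ref{thm:lip} and \ref{thm:lower}. The restriction on $\gamma$ in these two theorems excludes only step sizes with $\Theta(d,\gamma)\gtrsim\log^{-3}(2d)$.

\section{Local Lipschitz case}\label{sec:local}

In this section, $K$ denotes a power of $N$ whose exponent depends only on $q$ and may change from line to line. Since $N\ge2$, it absorbs constants.

\subsection{Moment bounds}

Let $\lambda=1/(40N)$, $r_0=32N^2$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $V(x)=e^{\lambda\langle x\rangle}$. The next statement follows \cite[Proposition 2]{SZ}, with the constants tracked.

\begin{prop}\label{prop:moments}
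Assume \ref{h1} and \ref{h2}. Then $\pi(V)\le e^K$ and, for all $\gamma\in(0,1)$,
\[
R_\gamma V\le e^{-\lambda^2\gamma}V+\gamma e^K\mathbf 1_{\{|x|\le r_0\}},\qquad
R_\gamma^nV\le e^{-\lambda^2n\gamma}V+e^K.
\]
\end{prop}

\begin{proof}
The covariance of $R_\gamma(x,\cdot)$ lies between $\gamma I/2$ and $5\gamma I$. Gaussian concentration therefore gives
\[
R_\gamma V(x)\le\exp\big(\lambda\E_x\langle\overline X_1\rangle+5\lambda^2\gamma/2\big).
\]
Let $|x|>r_0$ and $g=\nabla U_\gamma(x)$. Then $1/2\le|g|\le1/\gamma$ and $x\cdot g\ge|x||g|/N$, so $|x-\gamma g|^2\le|x|^2-\gamma|x|/(2N)$. The remaining part of $\gamma\mu_\gamma(x)$ has length at most $\gamma/|x|$. Hence
\[
\E_x|\overline X_1|^2\le|x|^2-\frac{\gamma|x|}{2N}+3\gamma+5d\gamma\le|x|^2-\frac{\gamma|x|}{4N}.
\]
It follows that $\E_x\langle\overline X_1\rangle\le\langle x\rangle-4\lambda\gamma$, and so $R_\gamma V(x)\le e^{-\lambda^2\gamma}V(x)$.

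For $|x|\le r_0$ one has $|\mu_\gamma(x)|\le K$. Thus $\E_x|\overline X_1|^2\le|x|^2+K\gamma$ and $R_\gamma V(x)\le e^{K\gamma}V(x)$. This proves the first inequality, and the second follows by iteration. Finally,
\[
\A V\le\lambda V\big(\lambda+(d-x\cdot\nabla U)/\langle x\rangle\big)\le-\lambda^2V+e^K,
\]
which gives $\pi(V)\le e^K$.
\end{proof}

A probability measure $\nu$ with $\nu(V)\le e^K$ satisfies $\nu(|x|>r)\le e^{K-\lambda r}$. Its moments of any fixed order are therefore at most $K$. The transition density of $R_\gamma$ is positive and continuous. By \cite[Theorem 15.0.1]{MT}, $R_\gamma$ thus has a unique invariant measure $\pi_\gamma$, and $\delta_xR^n_\gamma\to\pi_\gamma$ in total variation. In particular, $\pi_\gamma(V)\le e^K$.

\subsection{Proof of Theorem \ref{thm:tamed}}

The following lemma is also used in Section \ref{sec:lip}. For $\varphi\in L^2$ with $\pi(\varphi)=0$, put
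\[
f_\varphi=(I-P_\gamma)^{-1}\varphi=\sum_{k\ge0}P_{k\gamma}\varphi.
\]

\begin{lemma}\label{lem:pert}
Suppose that $m\|f-\pi(f)\|^2\le\|\nabla f\|^2$ for all $f$. Let $R$ be a Markov kernel which is bounded on $L^2$, let $\Err=R-P_\gamma$, and let $e_k$ be the $L^2$ operator norm of $\Err P_{k\gamma}$. If
\begin{equation}\label{small}
\sum_{k\ge0}e_k\,e^{m(k+1)\gamma/2}\le\tfrac12,
\end{equation}
then $R$ has an invariant probability density $\rho\in L^2$, and
\begin{equation}\label{decay}
\|(R^*)^nh-\rho\|\le2e^{-mn\gamma/2}\|h-\rho\|
\end{equation}
for every probability density $h\in L^2$. Moreover, for centred $\varphi$,
\begin{equation}\label{poisson}
\ip{\rho-1}\varphi=\ip\rho{\Err f_\varphi},\qquad
\|\rho-1\|\le2\sup_{\|\varphi\|\le1}|\pi(\Err f_\varphi)|\le1 .
\end{equation}
\end{lemma}

\begin{proof}See Appendix \ref{app:pert}.\end{proof}

Write $f_\varphi=f_1+f_2$, where $f_1$ and $f_2$ correspond to the parts of the spectrum of $-\A$ in $(1/\gamma,\infty)$ and in $[m,1/\gamma]$. Since $1-e^{-z}\ge\min\{z,1\}/2$,
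\begin{equation}\label{split}
\begin{gathered}
\|f_1\|\le2\min\{\|\varphi\|,\sqrt\gamma\|\nabla\varphi\|\},\\
\gamma\|\A f_2\|\le2\|\varphi\|,\qquad
\gamma\|\nabla\A f_2\|\le2\min\{\gamma^{-1/2}\|\varphi\|,\|\nabla\varphi\|\}.
\end{gathered}
\end{equation}
Wasserstein distances are estimated by Peyre's inequality \cite[Theorem 1]{Peyre}. For a probability density $h$, it states the first of the two bounds
\begin{equation}\label{peyre}
W_2(h\pi,\pi)\le2\sup_{\|\nabla\varphi\|\le1}\ip{h-1}\varphi\le2m^{-1/2}\|h-1\|.
\end{equation}
The second is the Poincar\'e inequality.

Lemma \ref{lem:pert} is applied to a localized version of the algorithm. Let $\ell=N^{k_1}\log(2/\gamma)$ and suppose that $\gamma\le N^{-k_2}$. The exponent $k_1$ is large in terms of $q$. The exponent $k_2$ is then taken so large that each of the finitely many powers of $\ell$ occurring below is at most $\gamma^{-1/4}$. With the coefficients evaluated at $X_0=x$, put
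\[
\beta_t=-\nabla U_\gamma+t\big((\nabla^2U\nabla U)_\gamma-(\Delta\nabla U)_\gamma\big)-\sqrt2\,\nabla^2U_\gamma\,w_t .
\]
The solution of $dX_t=\beta_t\,dt+\sqrt2\,dw_t$ has law $R_\gamma(x,\cdot)$ at time $\gamma$. Let $\tau=\inf\{t:|w_t|\ge\ell\sqrt\gamma\}$ if $|x|\le\ell$, and $\tau=0$ otherwise. After time $\tau$, let $X$ follow \eqref{sde}, so that
\[
dX_t=(b(X_t)-r_t)\,dt+\sqrt2\,dw_t,\qquad r_t=(b(X_t)-\beta_t)\mathbf 1_{\{t<\tau\}}.
\]
Denote the law of this $X_\gamma$ by $\hat R(x,\cdot)$.

\begin{lemma}\label{lem:local}
Assume \ref{h1}--\ref{h3}. Then $\hat R$ satisfies \eqref{small} with $m=1/N$, and its invariant density satisfies $\|\rho-1\|\le K\gamma^{3/2}$.
\end{lemma}

\begin{proof}
Let $t<\tau\wedge\gamma$. Up to powers of $\ell$, the three quantities $|X_t-x|^2$, $|X_t-x-\sqrt2w_t|$ and $|\beta_t-b(x)-\sqrt2B(x)w_t|$ are at most $\gamma$. Taylor's formula for $b$ gives $|r_t|\le\gamma^{3/4}$.

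By Girsanov's theorem, $\tilde w_t=w_t-2^{-1/2}\int_0^tr_s\,ds$ is a Brownian motion under a measure $\Q$, and $X$ solves \eqref{sde} under $\Q$. The density process of the original measure with respect to $\Q$ satisfies
\[
\Gamma_t=1-2^{-1/2}\int_0^t\Gamma_s\,r_s\cdot d\tilde w_s,\qquad \E_\Q[(\Gamma_t-1)^2\mid X_0]\le\gamma^{5/2}.
\]
As $\Err f(x)=\E_\Q[(\Gamma_\gamma-1)(f(X_\gamma)-f(x))\mid X_0=x]$, \eqref{spectral} gives $\|\Err f\|^2\le2\gamma^{5/2}\ip f{f-P_\gamma f}$. By the spectral theorem, $e_k\le C\gamma^{5/4}(k+1)^{-1/2}e^{-3mk\gamma/4}$ with an absolute constant $C$. The sum in \eqref{small} is thus at most $K\gamma^{3/4}\le1/2$.

From now on $X_0\sim\pi$, and all expectations are under $\Q$, so that $X$ is stationary. Put $v_t=\nabla P_{\gamma-t}f$. Since $f(X_\gamma)=P_\gamma f(X_0)+\sqrt2\int_0^\gamma v_t(X_t)\cdot d\tilde w_t$, It\^o's isometry gives
\begin{equation}\label{duhamel}
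\pi(\Err f)=-\int_0^\gamma\E[\Gamma_t\,r_t\cdot v_t(X_t)]\,dt.
\end{equation}
The untamed remainder is
\begin{align*}
r^0_t&=b(X_t)-b(X_0)-t\A b(X_0)-\sqrt2B(X_0)\tilde w_t\\
&=\int_0^t\big(\A b(X_s)-\A b(X_0)\big)ds+M_t,\qquad M_t=\sqrt2\int_0^t\big(B(X_s)-B(X_0)\big)d\tilde w_s.
\end{align*}
By \ref{h2} and the moment bounds, $\|M_t\|_4+\|r_t^0\|_4\le K\gamma$. On $\{t<\tau\}$, the definition of the tamed coefficients gives, with all functions evaluated at $X_0$,
\[
|r_t-r^0_t|\le\gamma^{3/2}\big(|b|^{5/2}+|X_0||\Delta b|^2\big)+\gamma^2|X_0||B|^2|b|^2+\sqrt2\gamma|B|^2|\tilde w_t|+\gamma^{7/4}|B|.
\]
Also $\Q(\tau\le\gamma)\le\gamma^2$ for large $k_1$, and $\|(\Gamma_t-1)r_t\|_2\le\gamma^2$. Therefore
\begin{equation}\label{taming}
\|\Gamma_tr_t-r_t^0\|_2\le K\gamma^{3/2}.
\end{equation}
In particular $\|\Gamma_tr_t\|_2\le K\gamma$, so \eqref{duhamel} and \eqref{spectral} yield
\begin{equation}\label{rough}
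|\pi(\Err f)|\le K\gamma^{3/2}\|f\|.
\end{equation}

For smoother $f$ there is an additional cancellation. Let $v=\nabla g$, $\psi=\langle x\rangle^{q/2}$ and $u=v/\psi$. The antisymmetric part of $\nabla u$ is bounded by $K|v|$. Moreover, $|\dv_\pi u|\le|\A g|+K|v|$ and $|u\cdot\nabla^2U\,u|\le K|v|^2$. By \ref{h3}, $\|v\|\le N^{1/2}\|\A g\|$, and so \eqref{bochner} gives $\|u\|_{H^1}\le K\|\A g\|$. H\"older's inequality and \eqref{spectral} now imply, for $s\le1$,
\begin{align*}
\|v(X_s)-v(X_0)\|_{3/2}&\le\|\psi(X_s)\|_6\|u(X_s)-u(X_0)\|_2+\|\psi(X_s)-\psi(X_0)\|_6\|u\|\\
&\le K\sqrt s\,\|\A g\|.
\end{align*}
By stationarity and the martingale property,
\[
\E[r^0_t\cdot v(X_t)]=\int_0^t\E\big[\A b(X_0)\cdot(v(X_{t-s})-v(X_t))\big]ds+\E\big[M_t\cdot(v(X_t)-v(X_0))\big].
\]
This is at most $K\gamma^{3/2}\|\A g\|$ in absolute value. Taking $g=P_{\gamma-t}f$ and using \eqref{duhamel} and \eqref{taming}, one finds
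\begin{equation}\label{smooth}
|\pi(\Err f)|\le K\gamma^{5/2}\|\A f\|.
\end{equation}
Apply \eqref{rough} to $f_1$ and \eqref{smooth} to $f_2$. The claim follows from \eqref{poisson} and \eqref{split}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:tamed}]
Let $j=\lceil N^{k_0}\log(2/\gamma)/\gamma\rceil$, where $k_0$ is large in terms of $q$ and is chosen before $k_1$. Put $n_0=n-2j-1$. For large $k$, the assumption on $n$ gives $\lambda n_0\gamma\ge\langle x\rangle$. Hence $\E V(\overline X_i)\le e^K$ for all $i\ge n_0$. Both distances are then at most $K$, which settles the case $\gamma>N^{-k_2}$.

Let $\gamma\le N^{-k_2}$, and let $\sigma$ be the first time $i\ge n_0$ with $|\overline X_i|\le r_0$. By Proposition \ref{prop:moments},
\[
\mathbb P(\sigma>n_0+j)\le e^{K-\lambda^2j\gamma}\le\gamma^8.
\]
Together with a Gaussian tail bound, this shows that the event $G=\{\sigma\le n_0+j,\ |\overline X_{\sigma+1}|\le2r_0\}$ has probability at least $1-2\gamma^8$.

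A centred ball of radius $K$ carries half of the mass of $\pi$ and has volume at most $e^K$. By \ref{h2}, it follows that $\hat\pi\ge e^{-K}$ on $\{|x|\le2r_0\}$. Conditionally on $G$ and $\sigma$, the density of $\overline X_{\sigma+1}$ with respect to $\pi$ is thus at most $(2/\gamma)^K$.

Start a second chain at $\overline X_{\sigma+1}$ and run it until time $n$, using the kernel $\hat R$ and the same Brownian motions. It makes at least $j$ steps. By \eqref{decay} and Lemma \ref{lem:local}, its final law given $G$ has a density $h$ with
\[
\|h-1\|\le K\gamma^{3/2}+2e^{-j\gamma/(2N)}\big((2/\gamma)^K+2\big)\le K\gamma^{3/2}.
\]
The two chains agree unless $\tau\le\gamma$ in one of these steps. For large $k_1$, this has probability at most
\[
(2j+1)\big(e^{K-\lambda\ell}+4de^{-\ell^2/(2d)}\big)\le\gamma^8.
\]
Thus $\delta_xR^n_\gamma$ and $h\pi$ have a coupling under which they differ with probability at most $3\gamma^8$. Their fourth moments are at most $K$, so $W_2(\delta_xR_\gamma^n,h\pi)\le K\gamma^2$. Together with \eqref{peyre}, this proves the upper bound. Letting $n\to\infty$ gives the bound for $\pi_\gamma$.

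Finally, let $U=|x|^2/2$. Expanding the coefficients in the identity $\pi_\gamma(R_\gamma|x|^2)=\pi_\gamma(|x|^2)$ gives
\[
2\gamma(1-\gamma)\big(\pi_\gamma(|x|^2)-d\big)=\tfrac43\gamma^{5/2}\pi_\gamma(|x|^{7/2})+O(\gamma^3).
\]
Hence $\pi_\gamma(|x|^2)-d\sim\frac23\gamma^{3/2}\pi(|x|^{7/2})$, which gives the lower bound in $W_2$. Put $g_r=(|x|^2-r)_+$. The comparison with $h\pi$ shows that
\[
|\pi_\gamma(g_r)-\pi(g_r)|\le K\gamma^{3/2}\|g_r\|+K\gamma^4.
\]
For large fixed $r$, the bounded function $|x|^2-g_r$ therefore gives the lower bound in total variation.
\end{proof}

\section{Lipschitz case}\label{sec:lip}

The hypotheses of Theorem \ref{thm:lip} are in force, and constants $c,C$ depend only on $m$ and $L$. The untamed algorithm commutes with translations, so one may take $\bar x=0$. Set
\[
\alpha=\gamma\sqrt d,\qquad\eta=\min\{\gamma d,\sqrt{\gamma d}\},\qquad\kappa=\sqrt\gamma+\alpha,\qquad\Err=\tilde R_\gamma-P_\gamma.
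\]
The restriction on $\gamma$ makes $\alpha\log(2d)$ and $\kappa\log(1/\gamma)$ as small as needed. Note that
\begin{equation}\label{relations}
\Theta=\gamma\eta+\alpha^3,\qquad\sqrt\gamma\,\eta\le\alpha\le\eta,\qquad\alpha^2\kappa\le\Theta.
\end{equation}

\begin{remark}\label{rem:facts}
For a matrix $F$, let $\nabla B:F$ be the vector $(\partial_kB:F)_{k\le d}$. For every unit vector $e$, one has pointwise
\begin{equation}\label{pointwise}
\begin{gathered}
|B|+|\partial_eB|\le C\sqrt d,\qquad|\nabla B|+|\Delta b|\le Cd,\\
|\nabla B:F|\le C\sqrt d\,|F|,\qquad|b(x)|\le C(\sqrt d+|x|).
\end{gathered}
\end{equation}
Under \ref{h6}, $|\nabla\Delta b|\le Cd^{3/2}$. Moreover, $\pi(e^{s|x|^2})\le e^{Csd}$ for $0\le s\le m/8$. For $t\le1$,
\begin{gather}
\|\dv_\pi v\|\le C\|v\|_{H^1},\qquad\||b|F\|\le C\sqrt d\,\|F\|+2\|\nabla F\|,\label{div}\\
|\nabla P_tv-P_t\nabla v|\le CtP_t|\nabla v|,\qquad\|P_tv\|_{H^k}\le C\|v\|_{H^k}\quad(k\le2),\label{commute}\\
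\|f\|_{H^2}\le C\|\A f\|,\qquad\|f\|_{H^3}\le C\|\nabla\A f\|\qquad\text{if }\pi(f)=0.\label{elliptic}
\end{gather}
The inequalities \eqref{div} use only the bound on $|\nabla^2U|_\op$.
\end{remark}

\begin{proof}See Appendix \ref{app:facts}.\end{proof}

\subsection{Moment bounds}

For a small constant $a=a(m)\in(0,1)$, fixed in the next proof, define
\begin{gather*}
\omega(x)=e^{a\gamma|x|^2/d},\qquad \M F=(P_\gamma|F|^{3/2})^{2/3},\qquad p_*=2-m\gamma/4,\\
\zeta=\sup_{t\le\gamma}|w_t|+\sqrt{\gamma d}+\gamma|x|.
\end{gather*}
Then $\|\zeta\|_p\le C\sqrt{\gamma d}\,\omega(x)$ for each fixed $p$. A process with $X_0=x$ and
\[
dX_t=(b(X_t)-r_t)\,dt+\sqrt2\,dw_t
\]
is called \emph{admissible} if its drift error $r$ is adapted and $r^*:=\sup_{t\le\gamma}|r_t|\le C\zeta$.

\begin{prop}\label{prop:weights}
One has $\|\omega^{10}\M F\|\le C\|F\|_{L^{p_*}}$. For an admissible process,
\[
\|F(X_\gamma)\|_{4/3}\le C\omega(x)\M F(x),\qquad
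|\E F(X_\gamma)-P_\gamma F(x)|\le C\sqrt\gamma\,\|r^*\|_{12}\,\omega(x)^2\M F(x).
\]
\end{prop}

\begin{proof}
Under \ref{h4}, Gross' theorem \cite[Theorem 5.2.3]{BGL} states that
\begin{equation}\label{gross}
\|P_tg\|_{L^{p'}}\le\|g\|_{L^p}\qquad\text{if }p,p'>1\text{ and }p'-1\le e^{2mt}(p-1).
\end{equation}
With $g=|F|^{3/2}$, it gives $\|\M F\|_{L^{2+m\gamma/4}}\le\|F\|_{L^{p_*}}$. For small $a$, the exponential moment in Remark \ref{rem:facts} bounds $\omega^{10}$ in $L^{18/(m\gamma)}$. H\"older's inequality proves the first claim.

Let $\Xi=2^{-1/2}\int_0^\gamma r_t\cdot dw_t-\frac14\int_0^\gamma|r_t|^2dt$. By Doob's inequality and $\gamma^3=\alpha^2\gamma/d$,
\[
\E e^{C\gamma\zeta^2}\le C'\exp\big(C'\alpha^2(1+\gamma|x|^2/d)\big)\le C''\omega(x)
\]
when $\alpha$ is small. The exponential martingale inequality then gives $\E e^{8|\Xi|}\le C\omega$. Under $d\Q=e^\Xi d\mathbb P$, the process $X$ solves \eqref{sde}. Thus
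\[
\E|F(X_\gamma)|^{4/3}\le(\E_\Q e^{-9\Xi})^{1/9}(\M F)^{4/3}.
\]
Similarly, $|\E F(X_\gamma)-P_\gamma F|\le(\E_\Q|e^{-\Xi}-1|^3)^{1/3}\M F$, and $\E_\Q|e^{-\Xi}-1|^3\le\E[|\Xi|^3e^{4|\Xi|}]$. It remains to apply the Cauchy--Schwarz inequality and the bound
\[
\|\Xi\|_6\le C\sqrt\gamma\|r^*\|_6+\gamma\|r^*\|^2_{12}\le C\omega\sqrt\gamma\|r^*\|_{12}.\qedhere
\]
\end{proof}

\subsection{The one-step error}

Let $Z$ solve \eqref{sde} with $Z_0=x$. With the coefficients evaluated at $x$, put
\begin{gather*}
\beta_t=b+tBb+\sqrt2Bw_t,\qquad X_t=x+\int_0^t\beta_s\,ds+\sqrt2w_t,\qquad\Upsilon=\frac{\gamma^2}2\Delta b,\\
D=X_\gamma-Z_\gamma=\int_0^\gamma(\beta_t-b(Z_t))\,dt,\qquad T_\theta f(x)=\E f(X_\gamma+\theta\Upsilon),\quad\theta\in[0,1].
\end{gather*}
Then $T_1=\tilde R_\gamma$ and $|\Upsilon|\le C\alpha^2$. For $t\le\gamma$, the quantities $|Z_t-x|$, $|X_t-x|$ and $|\beta_t-b(x)|$ are at most $C\zeta$. Hence every process $X^\theta=Z+\theta(X-Z)$ is admissible. Taylor's formula also gives $|\beta_t-b(Z_t)|\le C\zeta^2$. Thus, for each fixed $p$,
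\begin{equation}\label{D}
\|D\|_p\le C\gamma\eta\,\omega(x)^2.
\end{equation}
Two Taylor expansions of $f$ yield
\begin{equation}\label{decomp}
(T_0-P_\gamma)f=\Lambda\nabla f-\Upsilon\cdot P_\gamma\nabla f+Q_1f,\qquad
\Err f=\Lambda\nabla f+Q_1f+Q_2f,
\end{equation}
where
\begin{align*}
\Lambda v&=\E[(D+\Upsilon)\cdot v(Z_\gamma)],\\
Q_1f&=\int_0^1(1-\theta)\,\E\big[D\cdot\nabla^2f(X^\theta_\gamma)D\big]\,d\theta,\\
Q_2f&=\Upsilon\cdot(T_0-P_\gamma)\nabla f+\int_0^1(1-\theta)\,\Upsilon\cdot(T_\theta\nabla^2f)\Upsilon\,d\theta.
\end{align*}
Although $|\Delta b|$ can be of order $d$, its product with a vector field costs only $\sqrt d$. Indeed,
\begin{equation}\label{key}
\Delta b\cdot v=\dv_\pi(Bv)-B:\nabla v-Bb\cdot v,
\end{equation}
and \eqref{pointwise} and \eqref{div} give
\begin{equation}\label{sqrtd}
\|\dv_\pi(Bv)\|+\|\Delta b\cdot v\|\le C\sqrt d\,\|v\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem:linear}
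Let $v_s=P_{\gamma-s}v$. Then $\|\Lambda v\|\le C\gamma\kappa\|v\|_{H^1}$ and $|\pi(\Lambda v)|\le C\gamma^2\eta\|v\|_{H^2}$. More precisely,
\begin{gather}
\Big\|\Lambda v-\frac{\gamma^2}2\dv_\pi(Bv_0)\Big\|\le C\gamma^{3/2}\|v\|_{H^1}+C\gamma\alpha^2\sup_{s\le\gamma}\|\nabla^2v_s\|,\label{lin2}\\
\Big|\pi(\Lambda v)+\int_0^\gamma(\gamma-s)\ip{B-P_sB}{\nabla v_s}\,ds\Big|\le C\gamma^3\sqrt d\,\|\nabla v\|.\label{lin3}
\end{gather}
\end{lemma}

\begin{proof}
For a Lipschitz function $g$,
\begin{equation}\label{product}
P_t(gf)-gP_tf=\int_0^tP_s\big[\dv_\pi\big((P_{t-s}f)\nabla g\big)+\nabla g\cdot\nabla P_{t-s}f\big]\,ds.
\end{equation}
This follows by differentiating $\ip{P_s\varphi}{gP_{t-s}f}$ in $s$ and integrating by parts. Now
\[
D+\Upsilon=-\int_0^\gamma\big(b(Z_t)-b-t\A b-\sqrt2Bw_t\big)\,dt.
\]
By \eqref{product}, \eqref{key} and It\^o's isometry respectively,
\begin{align*}
\E[(b(Z_t)-b)\cdot v(Z_\gamma)]&=\int_0^tP_s[\dv_\pi(Bv_s)+B:\nabla v_s]\,ds,\\
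\E[\A b\cdot v(Z_\gamma)]&=\dv_\pi(Bv_0)-B:\nabla v_0,\\
\E[\sqrt2Bw_t\cdot v(Z_\gamma)]&=2\int_0^tB:P_s\nabla v_s\,ds.
\end{align*}
Writing $\mathcal C_sF=P_s(B:F)-B:P_sF$, one obtains
\[
\Lambda v=\frac{\gamma^2}2\dv_\pi(Bv_0)-\int_0^\gamma(\gamma-s)\Big\{P_s\dv_\pi(Bv_s)+\mathcal C_s\nabla v_s+B:(\nabla v_0-P_s\nabla v_s)\Big\}\,ds.
\]
By duality with \eqref{spectral}, $\|P_s\dv_\pi u\|\le s^{-1/2}\|u\|$. The first term in braces therefore has norm at most $Cs^{-1/2}\|v\|$. By \eqref{commute}, the third has norm at most $C\gamma\sqrt d\|\nabla v\|$. The bound $\|\mathcal C_sF\|\le C\sqrt d\|F\|$ and \eqref{sqrtd} now give the estimate of $\|\Lambda v\|$.

Applying \eqref{product} to the entries of $B$ and using \eqref{pointwise} gives
\[
\|\mathcal C_sF\|\le C\sqrt{sd}\,\|F\|+Csd\,\|\nabla F\|,
\]
which proves \eqref{lin2}. The divergence terms have mean zero and $\pi(\mathcal C_sF)=\ip{B-P_sB}F$, which proves \eqref{lin3}. Finally,
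\[
|\ip{B-P_sB}F|=\Big|\int_0^s\ip{\nabla P_tB}{\nabla F}\,dt\Big|\le C\|\nabla F\|\int_0^\gamma\min\{d,\sqrt{d/t}\}\,dt\le C\eta\|\nabla F\|.
\]
This bounds $\pi(\Lambda v)$.
\end{proof}

\begin{lemma}\label{lem:quad}
$\|Q_1f\|\le C\gamma^2\eta^2\|\nabla^2f\|\le C\gamma\alpha^2\|\nabla^2f\|$, and $|\pi(Q_1f)|\le C\gamma^2\eta\|f\|_{H^3}$.
\end{lemma}

\begin{proof}
Let $F=\nabla^2f$. By \eqref{D} and Proposition \ref{prop:weights}, $|Q_1f|\le C\gamma^2\eta^2\omega^5\M F$, which proves the first claim.

Apply the same estimate to $F-F(x)$. By the Cauchy--Schwarz inequality and \eqref{spectral}, replacing $F(X^\theta_\gamma)$ by $F(x)$ changes $\pi(Q_1f)$ by at most
\[
C\gamma^2\eta^2\sqrt\gamma\,\|\nabla F\|\le C\gamma^2\eta\|\nabla F\|.
\]
It remains to bound $\pi(F:\operatorname{Cov}D)$ and $\pi(\bar D\cdot F\bar D)$, where $\bar D=\E D$.

For a unit vector $e$, the variance of $e\cdot b(Z_t)$ is $2\int_0^t\E|\nabla P_{t-s}(e\cdot b)(Z_s)|^2ds\le Ct$. The variance of $e\cdot\beta_t$ is also at most $Ct$. Hence $|\operatorname{Cov}D|_\op\le C\gamma^3$, and $|F:\operatorname{Cov}D|\le C\gamma^2\alpha|F|$.

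Next, with $g=\int_0^\gamma(\gamma-t)P_tb\,dt$,
\[
\bar D=\frac{\gamma^2}2Bb-\int_0^\gamma(P_tb-b)\,dt=\frac{\gamma^2}2Bb-\A g.
\]
One has $|\nabla g|_\op\le C\gamma^2$. The first expression for $\bar D$ gives $|\nabla\bar D|\le C\alpha(1+\gamma|b|)$. Integration by parts and \eqref{D} yield
\begin{align*}
|\pi(\bar D\cdot F\bar D)|&\le\pi\big(C\gamma^2|b||F||\bar D|+|\nabla g||\nabla F||\bar D|+|\nabla g|_\op|F||\nabla\bar D|\big)\\
&\le C\gamma^2(\alpha\eta+\alpha)\|F\|_{H^1}.
\end{align*}
Since $\alpha\le\min\{1,\eta\}$, the second claim follows.
\end{proof}

When $\gamma\gg d^{-2/3}$, the shift $\Upsilon$ can be much longer than $\sqrt\gamma$, and a change of measure no longer removes it at bounded cost. The next lemma removes it by integrating by parts in the starting point.

\begin{lemma}\label{lem:shift}
For $\theta\in[0,1]$,
\begin{gather}
\|\Upsilon\cdot T_\theta v\|\le C\gamma\alpha\|v\|_{H^1},\label{shift1}\\
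\|\Err f\|\le C\sqrt\gamma\,\eta\,\|f\|_{L^{p_*}},\label{shift2}\\
\|T_1\dv_\pi v\|\le C\gamma^{-1/2}\|v\|,\qquad|\pi(T_1\dv_\pi v)|\le C\gamma^{-1/2}\alpha\|v\|.\label{shift3}
\end{gather}
\end{lemma}

\begin{proof}
Assume \ref{h6}; it is removed for $\gamma\le d^{-2/3}$ in the last step.

\emph{Step 1: Gaussian norms.} Let $G_sF(y)=\E F(y+\sqrt s\,\xi)$, with $\xi$ standard Gaussian. Let $\pi'=\omega^2\pi$, a finite measure with logarithmic gradient $b'=b+4a\gamma x/d$. As $|\nabla b'|_\op\le C$, both \eqref{div} and \eqref{key} hold with $\pi',b'$ in place of $\pi,b$. Put
\[
y_\theta(x)=x+\gamma b(x)+\theta\Upsilon(x),\qquad J=\nabla y_\theta,\qquad s_j=j\gamma/10.
\]
Then $|J|\le C\sqrt d+C\gamma^2d^{3/2}\le C\sqrt d$. For $s\in[s_1,s_5]$, define
\[
\Phi_{\theta,s}(F)=\|u(Y)\|',\qquad u=G_{2\gamma-s}F,\qquad Y=y_\theta(x)+\sqrt s\,\xi,
\]
where $\|\cdot\|'$ is the $L^2$ norm with respect to $\pi'(dx)$ and the law of $\xi$. By Jensen's inequality, $\Phi_{\theta,s}$ is nondecreasing in $s$. The bound $|\nabla G_tg|^2\le t^{-1}G_t|g|^2$ gives
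\begin{equation}\label{G1}
\Phi_{\theta,s_j}(\nabla F)\le C\gamma^{-1/2}\Phi_{\theta,s_{j+1}}(F).
\end{equation}

Let $SF=(G_{2\gamma}F)\circ y_0$ be the Euler kernel. Since $s/(2\gamma)\le1/4$, Gaussian hypercontractivity gives
\begin{equation}\label{nelson}
(G_s|G_{2\gamma-s}F|^2)^{1/2}\le(G_{2\gamma}|F|^{5/4})^{4/5}.
\end{equation}
The Euler interpolation $x+tb+\sqrt2w_t$ is admissible. Proposition \ref{prop:weights} therefore yields
\begin{equation}\label{G2}
\|SF\|\le\Phi_{0,s}(F)\le C\|F\|_{L^{p_*}},\qquad\|SF-P_\gamma F\|\le C\alpha\|F\|_{L^{p_*}}.
\end{equation}

\emph{Step 2: removing the shift.} The claim is that
\begin{equation}\label{G3}
\Phi_{\theta,s_1}(F)\le C\Phi_{0,s_2}(F).
\end{equation}
Write $\Phi=\Phi_{\theta,s}(F)$, $I_s=\|\nabla u(Y)\|'$ and $z=\nabla|u|^2$, so that $|z|\le2|u||\nabla u|$. The heat equation gives $\partial_s\Phi^2=I_s^2$. By \eqref{key} and Gaussian integration by parts,
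\[
\partial_\theta\Phi^2=\frac{\gamma^2}2\int\E[\Delta b\cdot z(Y)]\,d\pi'
=-\frac{\gamma^2}2\int\E\big[z(Y)\cdot B(s^{-1/2}J^{\mathsf T}\xi+b')\big]\,d\pi'.
\]
For a function $g$ of $\xi$, another integration by parts gives
\[
\E[|J^{\mathsf T}\xi|^2g^2]=|J|^2\E g^2+2\E[g\,J^{\mathsf T}\xi\cdot J^{\mathsf T}\nabla g].
\]
Hence $\||J^{\mathsf T}\xi|u(Y)\|'\le C\sqrt d(\Phi+\sqrt\gamma I_s)$. By \eqref{div}, $\||b'|u(Y)\|'\le C\sqrt d(\Phi+I_s)$. Consequently,
\[
|\partial_\theta\Phi^2|\le C\gamma^2\sqrt d\,I_s(\gamma^{-1/2}\Phi+I_s)\le C\alpha(\Phi^2+\gamma\,\partial_s\Phi^2).
\]
Along the path $t\mapsto(\theta(1-t),s_1+t\gamma/10)$, $t\in[0,1]$, the derivative of $\Phi^2$ is thus at least
\[
(1/10-C\alpha)\gamma\,\partial_s\Phi^2-C\alpha\Phi^2\ge-\Phi^2.
\]
This proves \eqref{G3}.

\emph{Step 3: proof of \eqref{shift1}.} The law $T_\theta(x,\cdot)$ is Gaussian. Its mean is $y_\theta+\mu$ with $\mu=\gamma^2Bb/2$, and its covariance is $2\gamma I+s_1A$ with $|A|_\op\le C\gamma$. The $\chi^2$ divergence of $\mathcal N(\mu,s_1(I+A))$ from $\mathcal N(0,s_1I)$ equals
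\[
\det(I-A^2)^{-1/2}\exp\big(\mu\cdot(I-A)^{-1}\mu/s_1\big)-1\le e^{C\alpha^2(1+\gamma|x|^2/d)}-1\le C\alpha^2\omega^2.
\]
With $u=G_{2\gamma-s_1}F$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{G4}
|T_\theta F-G_{s_1}u(y_\theta)|\le C\alpha\omega\,(G_{s_1}|u|^2(y_\theta))^{1/2},\qquad
|T_\theta F|\le C\omega\,(G_{s_1}|u|^2(y_\theta))^{1/2}.
\end{equation}
For fixed $x$, apply the second bound to the function $\Upsilon(x)\cdot v$. This gives $\|\Upsilon\cdot T_\theta v\|\le C\|\Upsilon\cdot u(Y)\|'$, where now $u=G_{2\gamma-s_1}v$ and $s=s_1$.

For fixed $\xi$, the field $x\mapsto u(Y)$ has derivative $\nabla u(Y)J$. Both $|\nabla u\,J|$ and $|B:(\nabla u\,J)|$ are at most $C|J||\nabla u|\le C\sqrt d|\nabla u|$. By \eqref{key}, \eqref{div} and \eqref{G3},
\begin{equation}\label{G5}
\|\Upsilon\cdot T_\theta v\|\le C\gamma^2\sqrt d\,\big(\Phi_{0,s_2}(v)+\Phi_{0,s_2}(\nabla v)\big).
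\end{equation}
Now \eqref{G2} gives \eqref{shift1}.

\emph{Step 4: proof of \eqref{shift2}.} One has $T_1f-T_0f=\int_0^1\Upsilon\cdot T_\theta\nabla f\,d\theta$. Combining \eqref{G5}, \eqref{G1} and the first bound in \eqref{G4} at $\theta=0$ gives
\begin{equation}\label{G6}
\|T_1f-Sf\|\le C\alpha\,\Phi_{0,s_4}(f).
\end{equation}
By \eqref{G2}, $\|\Err f\|\le C\alpha\|f\|_{L^{p_*}}$. This is \eqref{shift2} when $\gamma d\ge1$.

If $\gamma d\le1$, then $\gamma|\Delta b|\le C\min\{\zeta,\zeta^2\}$. The process $X_t+t^2\Delta b/2$ is then admissible, and Taylor's formula gives $r^*\le C\zeta^2$. Proposition \ref{prop:weights} yields $|\Err f|\le C\gamma^{3/2}d\,\omega^4\M f$, and hence \eqref{shift2}.

\emph{Step 5: proof of \eqref{shift3}.} Take $\theta=0$, $s=s_4$ and $u=G_{2\gamma-s}v$. Let $Y'=Y+\sqrt{2\gamma-s}\,\xi'$, where $\xi'$ is an independent standard Gaussian vector. With $\dv_{\pi'}$ acting in $x$,
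\[
G_{2\gamma-s}(\dv_\pi v)(Y)=\dv_{\pi'}[u(Y)]-\gamma B:\nabla u(Y)+\E_{\xi'}[(b(Y')-b'(x))\cdot v(Y')].
\]
By \eqref{div}, \eqref{G1} and \eqref{G2}, the first two terms have $\|\cdot\|'$-norm at most $C\gamma^{-1/2}\|v\|$. By \eqref{nelson}, the $L^2$ norm in $\xi$ of the third is at most
\[
\|b(Y')-b'(x)\|_{20}\,\|v(Y')\|_{4/3}\le C\sqrt{\gamma d}\,\omega^2\M v.
\]
Since $\sqrt{\gamma d}=\gamma^{-1/2}\alpha$, it follows that $\Phi_{0,s_4}(\dv_\pi v)\le C\gamma^{-1/2}\|v\|$. With \eqref{G2} and \eqref{G6}, this proves the first part of \eqref{shift3}.

By \eqref{G6}, it suffices to prove the second part for $S$. Since $\dv_\pi[v(Y')]$, taken in $x$, has mean zero,
\[
\pi(S\dv_\pi v)=\int\E[(b(Y')-b(x))\cdot v(Y')]\,d\pi-\gamma\ip B{S\nabla v}.
\]
Both terms are at most $C\sqrt{\gamma d}\,\|v\|$ by the estimates just used.

\emph{Step 6: the case $\gamma\le d^{-2/3}$.} Here $|\Upsilon|^2\le C\gamma$. In Step 3, replace $y_\theta$ by $y_0$ and add $\theta\Upsilon$ to $\mu$. The $\chi^2$ divergence is then at most $C\omega^2$, so the second bound in \eqref{G4} holds with $y_0$. This gives \eqref{G5} without Step 2 and with $J=I+\gamma B$. The first bound in \eqref{G4} was used only at $\theta=0$. Thus $\Upsilon$ is never differentiated, and \ref{h6} is not needed.
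\end{proof}

By \eqref{decomp}, \eqref{sqrtd} and Lemmas \ref{lem:linear} and \ref{lem:quad}, $\|(T_0-P_\gamma)f\|\le C\gamma\kappa\|f\|_{H^2}$. Apply \eqref{shift1} to $\nabla f$ and to each column of $\nabla^2f$, and use $|\Upsilon|\le C\alpha^2$ and \eqref{relations}. This gives
\begin{equation}\label{summary}
\|\Err f\|\le C\gamma\kappa\|f\|_{H^2},\qquad\|Q_2f\|\le C\gamma\alpha^2\kappa\|f\|_{H^3}\le C\gamma\Theta\|f\|_{H^3}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:lip}}

\emph{Step 1: the invariant density.} As $\Err$ annihilates constants, \eqref{shift2}, \eqref{summary}, \eqref{elliptic} and the spectral theorem give
\[
e_k\le C\kappa(k+1)^{-1}e^{-3mk\gamma/4}.
\]
The sum in \eqref{small} is at most $C\kappa\log(1/\gamma)\le1/2$. Lemma \ref{lem:pert} provides an invariant measure $\tilde\pi_\gamma=\rho\pi$. It is unique because the transition density is positive.

Lemmas \ref{lem:linear} and \ref{lem:quad} and \eqref{summary} give $|\pi(\Err f)|\le C\gamma\Theta\|f\|_{H^3}$. For $\|\varphi\|\le1$, \eqref{split} and \eqref{elliptic} thus imply
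\[
|\pi(\Err f_1)|\le C\sqrt\gamma\,\eta,\qquad|\pi(\Err f_2)|\le C\min\{\kappa,\gamma^{-1/2}\Theta\}.
\]
If $\gamma d\ge1$, then $\kappa\le2\sqrt\gamma\,\eta$. If $\gamma d\le1$, then $\Theta\le2\gamma\eta$. In both cases \eqref{poisson} gives
\begin{equation}\label{chi}
\|\rho-1\|\le C\sqrt\gamma\,\eta\le C\alpha.
\end{equation}

\emph{Step 2: the Wasserstein bias.} First,
\[
|\ip\rho{\dv_\pi(BP_\gamma v)}|\le C\eta\|v\|_{H^1}.
\]
For $\gamma d\le1$, this follows from \eqref{chi} and \eqref{sqrtd}, because a divergence has mean zero. For $\gamma d\ge1$, invariance gives $\ip\rho g=\pi(T_1g)+\ip{\rho-1}{T_1g}$, and one applies \eqref{shift3}, \eqref{chi} and $\gamma^{-1/2}\alpha=\eta$. Now write
\[
\ip\rho{\Lambda v}=\pi(\Lambda v)+\frac{\gamma^2}2\ip\rho{\dv_\pi(BP_\gamma v)}+\Big\langle\rho-1,\Lambda v-\frac{\gamma^2}2\dv_\pi(BP_\gamma v)\Big\rangle.
\]
By Lemma \ref{lem:linear} and \eqref{chi},
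\begin{equation}\label{rholambda}
|\ip\rho{\Lambda v}|\le C\gamma^2\eta\|v\|_{H^2}+C\gamma\alpha^3\sup_{s\le\gamma}\|\nabla^2P_sv\|\le C\gamma\Theta\|v\|_{H^2}.
\end{equation}
Lemma \ref{lem:quad} and \eqref{chi} give $|\ip\rho{Q_1f}|\le C(\gamma^2\eta+\gamma\alpha^3)\|f\|_{H^3}$. With \eqref{summary}, one concludes that
\[
|\ip\rho{\Err f}|\le C\gamma\Theta\|f\|_{H^3}.
\]
Let $\varphi$ be centred with $\|\nabla\varphi\|\le1$. Then $\|f_1\|\le2\sqrt\gamma$ and $\gamma\|f_2\|_{H^3}\le C$. By \eqref{poisson} and \eqref{shift2},
\begin{equation}\label{hminus}
|\ip{\rho-1}\varphi|\le\|\rho\|\|\Err f_1\|+|\ip\rho{\Err f_2}|\le C\Theta.
\end{equation}
Hence $W_2(\tilde\pi_\gamma,\pi)\le C\Theta$ by \eqref{peyre}.

\emph{Step 3: the burn-in.} Let $h_n$ be the density of $\delta_x\tilde R^n_\gamma$. The centred ball of radius $\sqrt{2d/m}$ has $\pi$-mass at least $1/2$ and volume at most $C^d$. It therefore contains a point where $\hat\pi\ge e^{-Cd}$. The bound on $|b|$ then gives $\hat\pi(y)\ge e^{-C(d+|y|^2)}$ for all $y$. As $\tilde R_\gamma(x,\cdot)$ is Gaussian with covariance of order $\gamma$,
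\[
\log\|h_1\|\le C\big(d\log(1/\gamma)+|x|^2\big)\le C(1+|x|)^2\gamma^{-3}.
\]
Using \eqref{decay} directly would cost a factor $d$ in time, so hypercontractivity is used first.

Let $j=\lceil1/(\gamma\log(1/\gamma))\rceil$ and $p_i=2e^{mi\gamma/8}$. The claim is that, for $i+k+1\le j$,
\begin{equation}\label{hyper}
\|\Err P_{k\gamma}\|_{L^{p_i}\to L^{p_{i+k+1}}}\le C\kappa/(k+1).
\end{equation}
Put $p=p_{i+k+1}$, and note that $\Err$ has norm at most $2$ on $L^\infty$. For $k=0$, Riesz--Thorin interpolation with \eqref{shift2} bounds $\Err$ from $L^{pp_*/2}$ to $L^p$ by $C\kappa^{2/p}$, and $pp_*/2\le p_i$. For $k\ge1$, $P_{k\gamma/2}$ is a contraction from $L^{p_i}$ to $L^p$ by \eqref{gross}. By \eqref{summary}, $\Err P_{k\gamma/2}$ has norm at most $C\kappa/k$ on $L^2$, hence at most $C(\kappa/k)^{2/p}$ on $L^p$. Finally, $1-2/p\le C/\log(1/\gamma)$ and $(k+1)/\kappa\le\gamma^{-2}$, so the exponent $2/p$ costs only a constant. This proves \eqref{hyper}.

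The bounds \eqref{hyper} sum over $k<j$ to at most $1/2$. By \eqref{gross} and induction on $n$ in the identity
\begin{equation}\label{dyson}
\tilde R_\gamma^n=P_{n\gamma}+\sum_{k<n}\tilde R_\gamma^{n-1-k}\Err P_{k\gamma},
\end{equation}
$\tilde R_\gamma^n$ has norm at most $2$ from $L^{p_i}$ to $L^{p_{i+n}}$ whenever $i+n\le j$. Duality and interpolation between $L^1$ and $L^2$ give $\|h_{n+j}\|\le2\|h_n\|^{2/p_j}$. Iterating,
\[
\log\|h_{1+ij}\|\le C\log(1/\gamma)+e^{-mij\gamma/8}\log\|h_1\|.
\]
Thus $\|h_n\|\le\gamma^{-C}$ for some $n$ with $n\gamma\le C\log((1+|x|)/\gamma)$. After a further time $C\log(1/\gamma)$, \eqref{decay} gives $\|h_n-\rho\|\le\gamma^2$ for all later $n$. The theorem follows from \eqref{chi}, \eqref{hminus} and \eqref{peyre}.\qed

\subsection{Example: oscillating potentials and proof of Theorem \ref{thm:lower}}

The examples are perturbations of a Gaussian which oscillate in exponentially many directions. Their third derivative is bounded as a multilinear form, while its Frobenius norm is almost of order $d$. All constants in this subsection are absolute.

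\begin{lemma}\label{lem:random}
For all sufficiently large $n$ there is a smooth $\Psi:\R^n\to\R$ such that $\Delta\Psi=-n\Psi$,
\[
\sup_{x}\sup_{|e|=1}|\partial_e^k\Psi(x)|\le\tfrac12\quad(0\le k\le4),\qquad\text{and}\qquad\E|\nabla\Psi(\xi)|^2\ge\frac c{\log n}
\]
for a standard Gaussian vector $\xi$.
\end{lemma}

\begin{proof}See Appendix \ref{app:random}.\end{proof}

Let $U_n(x)=|x|^2/2+\Psi(x)$. A symmetric multilinear form on a Euclidean space attains its norm on the diagonal. Hence $U_n$ is $\frac12$-strongly convex and satisfies \ref{h4}--\ref{h6} with $m=1/2$ and $L=2$. The same is true of sums of such potentials over disjoint blocks of coordinates. The Gibbs density of $U_n$ is within a factor $e$ of the standard Gaussian density, so $\|\nabla\Psi\|^2\ge c/\log n$.

Lower bounds for $U_n$ are obtained from the following observation. If $|\nabla\A f(x)|\le C(A+|x|)$ with $A\ge\sqrt n$, then
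\begin{equation}\label{dual}
\ip\rho{\Err f}=\ip{\rho-1}{f-P_\gamma f}\le C\gamma A\,W_2(\tilde\pi_\gamma,\pi).
\end{equation}
Indeed, $f-P_\gamma f=-\int_0^\gamma P_s\A f\,ds$ has gradient at most $C\gamma(A+|x|)$ by \eqref{commute}. Both measures have second moment at most $Cn$ by \eqref{chi}. The Cauchy--Schwarz inequality under an optimal coupling gives \eqref{dual}.

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}]
For $U=|x|^2/2$, the measure $\tilde\pi_\gamma$ is Gaussian, with variance
\[
\frac{1-\gamma+\gamma^2/3}{1-\gamma+\gamma^2/2-\gamma^3/8}=1-\frac{\gamma^2}6+O(\gamma^3)
\]
in each coordinate. Its bias is at least $c\gamma^2$, which proves the theorem for bounded $d$. So let $d$ be large.

\emph{Step 1: small step sizes.} Take $U=U_n$, with $n\le d$ large and $\gamma n\log n\le c_1$ for a small constant $c_1$. Let $F=\nabla^2\Psi$, so that $B=-I-F$. Since $\A\nabla\Psi=-n\nabla\Psi+Fb$ and $\A F=-nF+(b\cdot\nabla)F$, \eqref{bochner} and \eqref{pointwise} give
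\[
\|\nabla F\|^2\ge\|\A\nabla\Psi\|^2-Cn\ge\frac{cn^2}{\log n},\qquad\|\A F\|^2\le Cn^3.
\]
Apply \eqref{lin3} with $v=\nabla\Psi$. By \eqref{commute}, replacing $\nabla v_s$ by $P_{\gamma-s}F$ there costs at most $C\gamma^3n$. For $z\ge0$, one has $(1-e^{-sz})e^{-(\gamma-s)z}\ge s(z-\gamma z^2)$. The spectral theorem thus gives
\[
\pi(\Lambda\nabla\Psi)\ge\frac{\gamma^3}6\big(\|\nabla F\|^2-\gamma\|\A F\|^2\big)-C\gamma^3n\ge\frac{c\gamma^3n^2}{\log n}.
\]
As $|F|_\op\le1$, one has $|\Err\Psi-\Lambda\nabla\Psi|\le\E|D+\Upsilon|^2$. The mean of the right side is at most $C\gamma^4n^2$ by \eqref{D}. By \eqref{chi} and \eqref{summary},
\[
|\ip{\rho-1}{\Err\Psi}|\le C\gamma^{3/2}n\cdot\gamma^{3/2}\|\Psi\|_{H^2}\le C\gamma^3n^{3/2}.
\]
Therefore $\ip\rho{\Err\Psi}\ge c\gamma^3n^2/\log n$. Inequality \eqref{dual} with $A=n$ yields $W_2(\tilde\pi_\gamma,\pi)\ge c\gamma^2n/\log n$.

\emph{Step 2: products.} Let $n$ be the largest integer at most $d$ with $\gamma n\log n\le c_1$. It is large because $d$ and $1/\gamma$ are large, and $n\ge c\min\{d,1/\gamma\}/\log d$. Take $\lfloor d/n\rfloor$ blocks with potential $U_n$, and standard Gaussian remaining coordinates. The algorithm acts independently on the blocks, and $W_2^2$ is additive over products. Hence
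\begin{equation}\label{lower1}
W_2(\tilde\pi_\gamma,\pi)\ge\frac{c\gamma^2\sqrt{dn}}{\log n}\ge\frac{c\gamma\eta}{\log^{3/2}d}.
\end{equation}

\emph{Step 3: large step sizes.} Take $U=U_d$, $f(x)=|x|^2/2$ and $v(x)=x$. Then $\Upsilon=\gamma^2d\,\nabla\Psi/2$, and
\[
\Err f=\Lambda v+\tfrac12\E|D+\Upsilon|^2\ge\Lambda v+\tfrac14|\Upsilon|^2-\tfrac12\E|D|^2.
\]
By \eqref{chi}, $\ip\rho{|\nabla\Psi|^2}\ge c/\log d-C\alpha$. By \eqref{D}, $\ip\rho{\E|D|^2}\le C\gamma^2\eta^2\le C\gamma^2\eta\sqrt d$. Also $\|v\|_{H^2}\le C\sqrt d$. The identity $P_sv=v+\int_0^sP_tb\,dt$ gives $\|\nabla^2P_sv\|\le C\gamma\|b\|_{H^2}\le C\gamma d$. The first inequality in \eqref{rholambda} now yields
\[
\ip\rho{\Err f}\ge\Big(\frac c{\log d}-C\alpha\Big)\gamma^4d^2-C\gamma^2\eta\sqrt d.
\]
As $\alpha\log d$ is small, \eqref{dual} with $A=\sqrt d$ gives
\begin{equation}\label{lower2}
W_2(\tilde\pi_\gamma,\pi)\ge\frac{c\alpha^3}{\log d}-C\gamma\eta.
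\end{equation}

Let $\mathcal W$ be the larger of the biases in Steps 2 and 3. By \eqref{lower1}, $\gamma\eta\le C\mathcal W\log^{3/2}d$. By \eqref{lower2}, $\alpha^3\le C(\mathcal W+\gamma\eta)\log d$. Thus $\Theta\le C\mathcal W\log^{5/2}d$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:pert}}\label{app:pert}

Let $g\in L^2$ be centred, and put $u_n=\|(R^*)^ng\|$. Each $(R^*)^ng$ is centred. Testing the identity \eqref{dyson}, written for $R$, against centred functions gives
\[
u_n\le e^{-mn\gamma}u_0+\sum_{k<n}e_ku_{n-1-k}.
\]
By \eqref{small} and induction, $u_n\le2e^{-mn\gamma/2}u_0$. The choice $g=R^*1-1$ shows that $(R^*)^n1$ converges in $L^2$ to an invariant probability density $\rho$. The choice $g=h-\rho$ gives \eqref{decay}.

By invariance,
\[
\ip\rho{\Err f_\varphi}=\ip\rho{f_\varphi-P_\gamma f_\varphi}=\ip{\rho-1}\varphi.
\]
Also $\|\Err f_\varphi\|\le\sum_ke_k\|\varphi\|\le\|\varphi\|/2$. Hence
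\[
\|\rho-1\|\le\sup_{\|\varphi\|\le1}|\pi(\Err f_\varphi)|+\tfrac12\|\rho-1\|,
\]
and \eqref{poisson} follows.\qed

\section{Proof of Remark \ref{rem:facts}}\label{app:facts}

For a unit vector $e$, \ref{h5} gives $|\partial_eB|_\op\le L$. Moreover, $e\cdot\Delta b=\operatorname{tr}\partial_eB$ and $e\cdot(\nabla B:F)=\partial_eB:F$. This proves the bounds on $B$ and its derivatives. Under \ref{h6}, each component of $\Delta b$ is $Ld$-Lipschitz.

Condition \ref{h4} implies the Poincar\'e inequality with constant $1/m$, so $\pi(|x|^2)\le d/m$. Since $\pi(b)=0$, one has $|b(x)|\le L\int|x-y|\,\pi(dy)$. This completes \eqref{pointwise}. Herbst's argument \cite[Section 5.4]{BGL} gives $\pi(|x|\ge\sqrt{d/m}+t)\le e^{-mt^2/2}$. The exponential moment follows for $s=m/8$, and then for smaller $s$ by Jensen's inequality.

The first part of \eqref{div} follows from \eqref{bochner}. The second follows from
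\[
\||b|F\|^2=-\pi\big(\dv(b|F|^2)\big)\le Ld\|F\|^2+2\||b|F\|\,\|\nabla F\|.
\]
Taking $v=\nabla f$ in \eqref{bochner} shows that $\|f\|_{H^2}$ and $\|f\|+\|\A f\|$ are equivalent, with constants depending only on $L$. Together with \eqref{spectral} and the spectral gap, this gives the second part of \eqref{commute} and the first part of \eqref{elliptic}. The second part of \eqref{elliptic} follows by applying the same equivalence to $\nabla f$, since $\A\nabla f=\nabla\A f-B\nabla f$.

Finally, $\nabla P_tv=\E[\nabla v(Z_t)J_t]$, where $\dot J_t=B(Z_t)J_t$ and $J_0=I$. Thus $|J_t-I|_\op\le Ct$, which gives the first part of \eqref{commute}.\qed

\section{Proof of Lemma \ref{lem:random}}\label{app:random}

The argument is that of Salem, Zygmund and Kahane for random trigonometric polynomials \cite{Kahane}. Let $\epsilon_I$, $I\subset\{1,\dots,n\}$, be independent random signs, and put
\[
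g(x)=\sum_I\epsilon_I\prod_{i\in I}\sin x_i\prod_{i\notin I}\cos x_i.
\]
Then $\Delta g=-ng$. If $\varsigma$ is uniform on $\{-1,1\}^n$, then
\[
\E[g(x)g(y)]=\prod_i\cos(x_i-y_i)=\E\cos(\varsigma\cdot(x-y)).
\]
Hence $\E|\nabla g(x)|^2=n$, and $\E|\partial_e^kg(x)|^2=\E(\varsigma\cdot e)^{2k}\le105$ for $|e|=1$ and $k\le4$. Hoeffding's inequality gives
\[
\mathbb P(|\partial_e^kg(x)|>t)\le2\exp(-t^2/210).
\]

In each variable $x_i$, the function $\partial^k_eg$ is a linear combination of $\cos x_i$ and $\sin x_i$. Its first partial derivatives are therefore bounded by its supremum. That supremum is thus at most twice the maximum over a grid of $(Cn)^n$ points in $[0,2\pi]^n$. In the variable $e$, the function is a homogeneous polynomial of degree at most $4$. By polarization, its supremum over the sphere is at most twice the maximum over a net of $C^n$ points. A union bound shows that, with probability at least $1-e^{-n}$,
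\[
\sup_{x,\ |e|=1,\ k\le4}|\partial_e^kg(x)|\le A_n:=C\sqrt{n\log n}.
\]

Let $Y$ be the integral of $|\nabla g|^2$ against the standard Gaussian measure. It has mean $n$, and $\E Y^2\le3n^2$ by the inequalities of Jensen and Khintchine. By the Paley--Zygmund inequality, $Y\ge n/2$ with probability at least $1/12$. For large $n$, both events occur for some choice of signs, and $\Psi=g/(2A_n)$ has the required properties.\qed

\end{document}
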